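\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\PP{\mathbb{P}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Optimal bounds for the ramification locus]{Optimal bounds for the number of connected components of the ramification locus of a morphism of Berkovich curves}
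\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed, complete, nontrivially valued non-archimedean field. We determine the largest possible number of connected components of the ramification locus of a finite morphism of quasi-smooth $k$-analytic curves, given its degree and the topological genera of its source and target. When the target has topological genus at least~$2$, the answer is independent of the degree. We refine the bound using the multiplicities in one fiber, and show that it is attained in every characteristic. For projective curves, we also find all the values that occur, and the optimal bound in terms of the geometric genera.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Riemann--Hurwitz formula counts the critical points of a morphism of algebraic curves. Over a non-archimedean field, a finite morphism of Berkovich curves may also fail to be a local isomorphism along whole subgraphs, and even at points that are not joined to any critical point through ramified points. What one can hope to count is the number of connected components of this ramification locus.

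Let us fix an algebraically closed, complete, nontrivially valued non-archimedean field~$k$ and a finite morphism $f:W\to V$ of degree $d\ge2$ between connected quasi-smooth $k$-analytic curves. We write $r_f$ for the number of components of its ramification locus, and $g$ and~$h$ for the topological genera (first Betti numbers) of $W$ and~$V$.

When $W=V=\PP^1_k$, Faber proved that $r_f\le d-1$ and that this is optimal \cite[Theorem~A]{Fab}. The best general bounds that we know of are those of Bojkovi\'c and Poineau \cite{BP}, who consider finite curves, that is, curves with a finite triangulation. If $W$ is not projective, their main result \cite[Theorem~3.8]{BP} gives
\begin{equation}\label{eq:BP}
r_f\le g+\Delta-1,
\end{equation}
where $\Delta$ is the number of boundary points and open ends of~$W$, the ramified ones being counted twice. It also bounds the number of relatively compact components. If $W$ is projective, they deduce that $r_f\le g+d-1$ \cite[Theorem~3.12]{BP}. The topology of the target plays no role in these estimates, and their optimality is not addressed in \cite{BP}.

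\smallskip

In this article we find the optimal bound. It is
\begin{equation}\label{eq:M}
M(d,g,h):=\begin{cases}
g+d-1&\text{if } h=0,\\
g-1+\min(g,\lfloor d/2\rfloor)&\text{if } h=1,\\
g-h+1&\text{if } h\ge2.
\end{cases}
\end{equation}
Theorem~\ref{thm:main} shows that $r_f\le M(d,g,h)$ as soon as $g$ is finite, with no other finiteness assumption on the curves. In particular, one loop in the target suffices to bound $r_f$ independently of the degree. The theorem says more: one may replace $d$ by the number of elements in any single fiber, the ramified ones being counted twice, and there is a companion bound for the components that avoid this fiber. For instance, if $V$ is a finite curve with $s\ge1$ boundary points and open ends in total, then \eqref{eq:BP} improves to
\[r_f\le M(\lfloor\Delta/s\rfloor,g,h).\]

These bounds cannot be lowered. By Theorem~\ref{thm:optimal}, they are attained by generically \'etale morphisms over every field~$k$, for every finite target curve not reduced to a point, every $d\ge2$, every $g\ge h$ and every choice of multiplicities above a rigid point or an open end. For projective curves, Theorem~\ref{thm:values} lists all the possible values of~$r_f$. Finally, Theorem~\ref{thm:geometric} solves the same extremal problem with the geometric genera $\gamma(W)$ and $\gamma(V)$ in place of the topological ones. For generically \'etale morphisms with $\gamma(V)\ne1$, the maximum is
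\[\gamma(W)-1+d-\gamma(V)\lceil d/2\rceil .\]
When $h\le1$, we do not determine the maximum with arbitrary multiplicities prescribed in several fibers at once. Remark~\ref{rem:packing} shows that the answer then involves a bin packing problem.

\smallskip

Let us describe the organization of the text and the methods. Section~\ref{sec:graphs} contains the combinatorial estimates and recalls how to pass from curves to graphs. The idea of computing Euler characteristics on compatible skeleta comes from \cite{BP}; see also \cite{Wel}. We replace the induction of \cite{BP} by an orientation of the skeleton, in the manner of Forman's combinatorial vector fields \cite{For}, which lets us detect the loops of the target. For double covers of graphs, the inequality $r\le g-h+1$ is implicit in the computation of the polarization of the tropical Prym variety in \cite[Proposition~4.18]{RZ}.

Section~\ref{sec:constructions} provides the examples. Since they have to be wildly ramified in general, the tame lifting theorem of \cite{ABBR} is not enough. We construct them as curves in the total space of a line bundle, like the spectral curves of \cite{BNR}, with explicit equations at the nodes of a semistable model. The main results are in Section~\ref{sec:main}.

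\section{Harmonic morphisms and $k$-analytic curves}\label{sec:graphs}

\subsection{Harmonic morphisms of finite graphs}

\subsubsection{Partitions}

Let $\lambda$ be a partition of an integer $d\ge2$. We denote by $\ell(\lambda)$ its number of parts, by $u(\lambda)$ the number of parts equal to~$1$, and by $\rho(\lambda)$ the number of the other parts. We set
\[\|\lambda\|:=u(\lambda)+2\rho(\lambda),\qquad \eps(\lambda):=\min(1,\rho(\lambda)),\]
so that $2\le\|\lambda\|\le d$. A partition \emph{refines} $\lambda$ if it is obtained by splitting parts of~$\lambda$. For $g\ge h\ge0$, we define $M$ by \eqref{eq:M} and put
\[
M'(\lambda,g,h):=\begin{cases}
g-1+\ell(\lambda)&\text{if } h=0,\\
g-1+\min\bigl(g-\eps(\lambda),\lfloor u(\lambda)/2\rfloor\bigr)&\text{if } h=1,\\
g-h+1-\eps(\lambda)&\text{if } h\ge2.
\end{cases}
\]
The function $M$ is nondecreasing in its first variable and $M(2,g,h)=g-h+1$. We have
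\begin{equation}\label{eq:compare}
M(n,g,h)\le g+n-1\quad\text{and}\quad M'(\lambda,g,h)\le g-1+\ell(\lambda),
\end{equation}
and both inequalities are strict when $h\ge1$.

\subsubsection{Orientations and weights}

Let $\cG$ and $\cH$ be finite connected graphs, in which no edge joins a vertex to itself. Let $g$ and $h$ be their first Betti numbers.

\begin{definition}
A \emph{harmonic morphism} $\cG\to\cH$ of degree~$d$ is a morphism of graphs that contracts no edge, together with a positive integer multiplicity $\mu$ for each vertex and each edge of~$\cG$, such that:
\begin{itemize}
\item[(i)] the multiplicities above each vertex $y$ of $\cH$ form a partition of~$d$, called the \emph{profile} at~$y$;
\item[(ii)] for each vertex $x$ above $y$ and each edge $e$ at~$y$, the multiplicities of the edges at $x$ lying above $e$ add up to $\mu(x)$.
\end{itemize}
\end{definition}

Fix such a morphism, with $d\ge2$. The vertices and edges with $\mu\ge2$ form a subgraph $\cR$ of~$\cG$. For a vertex or an edge $c$ of~$\cH$, we denote by $N(c)\ge1$ its number of preimages.

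Let $\cH_0$ be a subgraph containing all the vertices of~$\cH$, oriented so that each vertex has at most one outgoing edge. A vertex with no outgoing edge is a \emph{sink}. We orient the preimage of $\cH_0$ accordingly. The \emph{weight} $\omega(x)$ of a vertex $x$ of $\cG$ is $0$ if $x$ lies above a sink, and is the number of outgoing edges at $x$ minus one otherwise. It is nonnegative by~(ii). The weight of a subgraph is the sum of the weights of its vertices.

\begin{lemma}\label{lem:weights}
We have
\[\omega(\cG)=g-1+\sum_{y\text{ sink}}N(y)-\sum_{e\notin\cH_0}N(e).\]
A connected component of $\cR$ of weight~$0$ with no vertex above a sink contains an oriented cycle.
\end{lemma}

\begin{proof}
Each edge above $\cH_0$ is outgoing at exactly one vertex. Hence $\omega(\cG)$ is the number of edges above $\cH_0$ minus the number of vertices that are not above a sink. The formula follows, since the number of edges of $\cG$ minus its number of vertices is $g-1$.

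Let $C$ be a component as in the statement. Each vertex $x$ of $C$ has a unique outgoing edge. This edge has multiplicity $\mu(x)\ge2$, so it lies in~$C$. Following these edges, we eventually run through a cycle.
\end{proof}

\subsubsection{Components of the ramified subgraph}

\begin{proposition}\label{prop:graphs}
Let $v$ be a vertex of $\cH$ with profile~$\lambda$. Let $r$ be the number of connected components of~$\cR$, and $r_v$ the number of those with no vertex above~$v$. Then $h\le g$ and
\[r\le M(\|\lambda\|,g,h),\qquad r_v\le M'(\lambda,g,h).\]
\end{proposition}

\begin{proof}
We write $\ell,u,\rho,\eps$ for the invariants of~$\lambda$. Note that
\begin{equation}\label{eq:rrv}
r_v+\eps\le r\le r_v+\rho.
\end{equation}

Assume that $h=0$. Take $\cH_0=\cH$, oriented towards~$v$. Then $\cG$ has no oriented cycle, so each component with no vertex above $v$ has positive weight. By Lemma~\ref{lem:weights}, $r_v\le\omega(\cG)=g-1+\ell$, and we conclude by~\eqref{eq:rrv}.

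\smallbreak

Assume now that $h\ge1$. Choose a spanning tree of~$\cH$ and number the remaining edges $e_1,\dots,e_h$ so that $N(e_1)\le\dots\le N(e_h)$. Let $\cH_0$ be the union of the tree and~$e_1$. It has a unique cycle~$L$. We orient $L$ cyclically and the other edges of $\cH_0$ towards~$L$. There is no sink, hence
\[0\le\omega(\cG)=g-1-\sum_{i=2}^hN(e_i).\]
In particular $h\le g$.

Let $m$ be the number of components of $\cR$ of weight~$0$. Each contains an oriented cycle, which necessarily maps onto~$L$. These cycles are disjoint, so $m\le g$ and $m\le N(e_1)$. Every other component has weight at least~$1$, so
\begin{equation}\label{eq:rm}
r\le m+g-1-\sum_{i=2}^hN(e_i).
\end{equation}
If $h\ge2$, then $m\le N(e_2)$ and we find
\[r\le g-1-\sum_{i=3}^hN(e_i)\le g-h+1.\]
With \eqref{eq:rrv}, this proves both inequalities.

\smallbreak

There remains the case $h=1$, where $\omega(\cG)=g-1$ and \eqref{eq:rm} gives $r\le2g-1$. By \eqref{eq:rrv} and the equality $\lfloor\|\lambda\|/2\rfloor=\rho+\lfloor u/2\rfloor$, it is enough to prove that $r_v\le g-1+u/2$.

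Let $K$ be the union of the components of $\cR$ that have a vertex above~$v$. Let $v=y_0,y_1,\dots,y_n$ be the oriented path from $v$ to its first vertex on~$L$, and let $\sigma_i$ be the total multiplicity of the vertices of $K$ above~$y_i$. We have $\sigma_0=d-u$.

Let $x$ be a vertex of~$K$. If it has an outgoing edge of multiplicity~$1$, then it has at least two outgoing edges, so it has $\omega(x)+1\le2\omega(x)$ of them. In all cases, at most $2\omega(x)$ outgoing edges at $x$ have multiplicity~$1$. The other outgoing edges lie in~$K$, and so do their endpoints. Applying (ii) at both ends of these edges, we get
\[\sigma_{i+1}\ge\sigma_i-2\sum_{x\in K,\ x\mapsto y_i}\omega(x).\]
Therefore $\sigma_n\ge d-u-2\omega(K)$.

A component of weight~$0$ outside $K$ has a vertex above~$y_n$, of multiplicity at least~$2$. There are thus at most $(d-\sigma_n)/2\le u/2+\omega(K)$ such components. There are at most $g-1-\omega(K)$ components of positive weight outside~$K$. Adding the two estimates finishes the proof.
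\end{proof}

\subsection{Curves and compatible skeleta}

From now on, $k$ is as in the introduction, with valuation ring $k^\circ$ and residue field~$\tilde k$. No assumption is made on the characteristics. A \emph{curve} is a separated quasi-smooth $k$-analytic curve. We use the terminology of \cite[Section~2]{BP} and the structure theory of \cite{Ber,Duc}.

A \emph{triangulation} of a curve $X$ is a locally finite set of points of type 2 or~3 whose complement is a disjoint union of open discs and open annuli, punctured discs being counted as annuli. Its \emph{skeleton} is the graph with these points as vertices and the skeleta of the annuli as edges. The curve is \emph{finite} if it has a finite triangulation; compact curves are finite. A connected finite curve is the complement of finitely many rigid points, closed discs and open discs in a smooth projective curve \cite[Theorem~2.8]{BP}. It has a finite boundary $\partial(X)$ and a finite number $e^0(X)$ of open ends, each represented by a shrinking family of annuli.

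We denote by $g_t(X)$ the first Betti number of~$X$. If $X$ is connected and projective, its geometric genus is
\begin{equation}\label{eq:genus}
\gamma(X)=g_t(X)+\sum_{x}\gamma(x),
\end{equation}
where $x$ runs through the points of type~2 and $\gamma(x)$ is the genus of the residue curve at~$x$.

Let $f:W\to V$ be a finite morphism of finite curves. There exist finite triangulations $\cT$ of $V$ and $\cS=f^{-1}(\cT)$ of~$W$ whose skeleta satisfy $\Gamma_\cS=f^{-1}(\Gamma_\cT)$, and $\cT$ may be chosen to contain any given finite set of points of type 2 or~3. See \cite[Section~2.3]{BP}, which relies on \cite{ABBR,CTT}. We call these skeleta \emph{compatible}. We always choose them so that they meet every connected component and no edge joins a vertex to itself.

\subsection{Ramification locus}

Let $f:W\to V$ be a finite morphism of curves of degree~$d$. The \emph{multiplicity} $\mu_f(x)$ is the degree of $f$ on suitable arbitrarily small neighborhoods of~$x$. The multiplicities above a point $v$ form a partition of~$d$, the \emph{profile} of $f$ at~$v$. The \emph{ramification locus} $\cR_f:=\{\mu_f\ge2\}$ is the closed set where $f$ is not a local isomorphism. We use the following facts from \cite[Section~3.2]{BP}.
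\begin{itemize}
\item[(D)] For a finite morphism of discs, $\mu_f$ is nondecreasing along the path from any point to the boundary. The preimage of a closed subdisc is a disjoint union of closed discs, and the multiplicity at the boundary point of each of them is the degree of $f$ on it.
\item[(A)] A finite morphism of annuli induces a homeomorphism between their skeleta, and $\mu_f$ is equal to the degree along the skeleton.
\end{itemize}
For compact connected curves, (A) and the definition of $\mu_f$ show that a pair of compatible skeleta gives a harmonic morphism $\Gamma_\cS\to\Gamma_\cT$ with multiplicities~$\mu_f$.

If $W$ and $V$ are finite and $v$ is an open end of~$V$, the \emph{fiber} of $v$ is the set of open ends of $W$ above it. The multiplicity of such an end is the degree of $f$ on a small annulus representing it, and this defines the profile at~$v$. We say that a subset of $W$ meets the fiber if it contains the skeleton of one of these small annuli.

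\begin{definition}
We denote by $r_f$ the number of connected components of~$\cR_f$, by $r'_f$ the number of those that are relatively compact, and by $r_{f,v}$ the number of those that do not meet the fiber of~$v$.
\end{definition}

If $v$ is an open end, then $r'_f\le r_{f,v}$.

\begin{lemma}\label{lem:retraction}
Assume that $W$ and $V$ are compact and connected. Let $\Gamma\subset V$ and $\Gamma'=f^{-1}(\Gamma)$ be nonempty finite subgraphs whose complements are disjoint unions of open discs. Then the retraction $\tau:W\to\Gamma'$ maps $\cR_f$ into itself and induces a bijection $\pi_0(\cR_f)\to\pi_0(\cR_f\cap\Gamma')$.
\end{lemma}

\begin{proof}
Each component of $W\setminus\Gamma'$ is a disc that is finite over a disc. By (D) and the closedness of~$\cR_f$, the segment from $x$ to $\tau(x)$ lies in $\cR_f$ whenever $x$ does. So $\tau$ retracts $\cR_f$ continuously onto $\cR_f\cap\Gamma'$, with connected fibers.
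\end{proof}

\section{Morphisms with prescribed ramification}\label{sec:constructions}

\subsection{Morphisms that are totally ramified at the vertices}

Let $V$ be a connected smooth projective curve. Let $\cT$ be a nonempty triangulation of $V$ by points of type~2, whose skeleton $\Gamma$ has no edge joining a vertex to itself. Let $z_1,\dots,z_s$ be rigid points lying in distinct components $D_1,\dots,D_s$ of $V\setminus\Gamma$. Let $I_j\subset D_j$ be the half-open segment that goes from $z_j$ to the boundary of~$D_j$.

\begin{proposition}\label{prop:construction}
Let $a\ge1$. Choose a partition $\nu_e$ of $a$ for each open edge $e$ of~$\Gamma$, and a partition $\lambda_j$ of $a$ for each~$j$. There exist a connected smooth projective curve $Z$ and a generically \'etale morphism $\varphi:Z\to V$ of degree $a$ such that:
\begin{itemize}
\item[(a)] each point of $\cT$ has a single preimage;
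\item[(b)] the profile is $\lambda_j$ at each point of~$I_j$;
\item[(c)] $\varphi^{-1}(e)$ is a disjoint union of $\ell(\nu_e)$ copies of~$e$, along which the multiplicities are the parts of~$\nu_e$;
\item[(d)] $Z\setminus\varphi^{-1}(\Gamma)$ is a disjoint union of open discs.
\end{itemize}
In particular, $g_t(Z)=g_t(V)+\sum_e(\ell(\nu_e)-1)$.
\end{proposition}

We will use the following standard description of generic fibers (see \cite[Proposition~2.4.4]{Ber} and \cite[Proposition~2.2]{BL}). In the generic fiber of a smooth formal curve over~$k^\circ$, there is exactly one point above each generic point of the special fiber, and the formal fiber of each closed point is an open disc.

\begin{proof}
We may assume that $a\ge2$. Adding points $z_j$ if necessary, we may also assume that each vertex is the boundary point of some $D_j$ with $\lambda_j=(a)$, and that some $\lambda_j$ is $(1,\dots,1)$.

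\smallbreak
\emph{Local equations.} Let $\cV\subset\PP^N_{k^\circ}$ be the semistable model attached to~$\cT$ (see \cite[Section~5]{ABBR}). The irreducible components of its special fiber $\tilde\cV$ are smooth. Each edge $e$ corresponds to a node. A formal open neighborhood of this node is \'etale over $\operatorname{Spf}k^\circ\langle\xi,\eta\rangle/(\xi\eta-\varpi^2)$, for some $\varpi$ with $0<|\varpi|<1$ depending on~$e$. The formal fiber of the node is the annulus $A_e=\{|\varpi|^2<|\xi|<1\}$. The ideal $(\xi,\eta)^2$ contains $\varpi^2$ and defines a closed subscheme $\cN_e$ of $\cV$ supported at the node.

Each $z_j$ extends to a section of $\cV$ through the smooth locus. Let $t_j$ be a local equation of this section and let $\cN_j$ be the doubled section $t_j^2=0$. The disjoint union $\cN$ of all the $\cN_e$ and $\cN_j$ is finite over~$k^\circ$.

Choose $c_1,\dots,c_a\in k^\circ$ with distinct reductions, and $\theta\in k^\circ$ with $\tilde\theta\ne\pm2$. At the node of~$e$, set for $m\ge1$
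\[Q_m(y):=y^m+\kappa_my-(\xi+\eta+\theta\varpi),\]
where $\kappa_m=0$ if $m\ne0$ in~$\tilde k$, and $\kappa_m=(\varpi^{1/m})^{m-1}$ otherwise, for a fixed root $\varpi^{1/m}$. Denoting the parts of the partitions by $\nu_{e,i}$ and $\lambda_{j,i}$, we define monic polynomials of degree $a$ by
\[P_e(y):=\prod_iQ_{\nu_{e,i}}(y-c_i),\qquad P_j(y):=\prod_i(y-c_i)^{\lambda_{j,i}}-t_j .\]

\smallbreak
\emph{A global equation.} Choose a linear form $\sigma$ that vanishes nowhere on~$\cN$. Then $\cN$ is closed in the affine scheme $\{\sigma\ne0\}$ and $\cO(\cN)$ is a finitely generated $k^\circ$-module. So, for $n$ large, there are forms $F_i$ of degree $ni$, for $1\le i\le a$, such that
\[P(y):=y^a+\sum_{i=1}^a\frac{F_i}{\sigma^{ni}}\,y^{a-i}\]
restricts to $P_e$ on each $\cN_e$ and to $P_j$ on each~$\cN_j$. Let $\cZ$ be the hypersurface $y^a+\sum_iF_iy^{a-i}=0$ in the total space of $\cO_\cV(n)$. It is finite and flat of degree $a$ over~$\cV$.

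We claim that the $F_i$ can be chosen so that the special fiber $\tilde\cZ$ is smooth above the smooth locus of~$\tilde\cV$. Above the reduction of~$z_j$ this is automatic, because $\partial P/\partial t_j=-1$ there. Let $U:=\tilde\cV\setminus\cN$. As $\tilde\cV$ is noetherian, there are finitely many forms vanishing on~$\cN$ that have no common zero on~$U$. Take $n$ larger than their degrees. We are free to add to $F_a$ and $F_{a-1}$ any forms of the right degrees in the ideal that they generate. At any given closed point of~$U$, this allows us to prescribe the $1$-jet of $\tilde F_a$ and the value of~$\tilde F_{a-1}$. So, for a given closed point of the total space above~$U$, being a singular point of $\tilde\cZ$ imposes three independent affine conditions on the reduced modifications. The total space has dimension~$2$, hence a general modification has the required property.

Let $\varphi:Z\to V$ be the morphism obtained on analytic generic fibers.

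\smallbreak
\emph{Above the vertices and the discs.} Above the smooth locus of~$\tilde\cV$, the curve $\cZ$ is smooth. The preimage of each disc component of $V\setminus\cT$ is therefore a disjoint union of open discs. The preimage of $D_j$ consists of one disc of degree $\lambda_{j,i}$ for each~$i$, which contains a single point above~$z_j$, namely $y=c_i$. Then (b) follows from~(D).

Each irreducible component of $\tilde\cV$ has a smooth point with a single preimage in~$\tilde\cZ$. The part of $\tilde\cZ$ above the smooth locus of this component is then connected and smooth, hence irreducible. This proves (a), and also that $Z$ is connected. The fiber with profile $(1,\dots,1)$ is reduced, so $\varphi$ is generically \'etale.

\smallbreak
\emph{Above the annuli.} On~$A_e$, the coefficients of $P-P_e$ are bounded by $\max(|\xi|,|\eta|)^2$. In particular, those of $P-\prod_i(y-c_i)^{\nu_{e,i}}$ have absolute value $<1$ at each point. So $\varphi^{-1}(A_e)$ is the disjoint union of the open subsets $Z_i:=\{|y-c_i|<1\}$, and $Z_i$ is finite of degree $\nu_{e,i}$ over~$A_e$.

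Fix $i$ and write $m=\nu_{e,i}$. Let $x\in e$ be of type~2. By symmetry between $\xi$ and~$\eta$, we may assume that $|\xi(x)|=|b|\ge|\varpi|$ with $b\in k$. If $|b|=|\varpi|$, we take $b=\varpi$. Over the affinoid domain $U_x:=\{|\xi|=|b|\}$, substitute $\xi=bT$ and $y=c_i+b^{1/m}Y$. We get
\[b^{-1}Q_m(y-c_i)=Y^m+\kappa_mb^{1/m}b^{-1}Y-T-(\varpi/b)^2T^{-1}-\theta\varpi/b .\]
The other factors of $P_e$ reduce to nonzero constants, and $b^{-1}(P-P_e)$ reduces to~$0$. Thus $b^{-1}P$ belongs to $k^\circ\langle T^{\pm1}\rangle[Y]$ and, up to a nonzero constant, its reduction is
\[
\begin{cases}
Y^m-T&\text{if } |b|>|\varpi|,\\
Y^m-T-T^{-1}-\tilde\theta&\text{if } b=\varpi \text{ and } m\ne0 \text{ in } \tilde k,\\
Y^m+Y-T-T^{-1}-\tilde\theta&\text{if } b=\varpi \text{ and } m=0 \text{ in } \tilde k.
\end{cases}
\]
Each of these polynomials defines a smooth curve over $\{T\ne0\}$. In the second case, this is because $T^2+\tilde\theta T+1$ has simple roots. The curve is irreducible, being totally ramified above $T=\infty$.

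By Weierstrass preparation, the part of $\varphi^{-1}(U_x)$ where $|Y|\le1$ is the generic fiber of a smooth formal curve with this special fiber, and has degree $m$ over~$U_x$. It is contained in~$Z_i$, so it is the whole preimage of $U_x$ in~$Z_i$. Hence $x$ has a single preimage in~$Z_i$, and the preimage of $U_x\setminus\{x\}$ is a disjoint union of open discs. The sets $U_x\setminus\{x\}$ cover $A_e\setminus e$. This completes the proof of~(d), and shows that $Z$ is smooth.

Since $\varphi$ is open and $Z$ is Hausdorff, having at least two preimages in $Z_i$ is an open condition. Points of type~2 are dense in~$e$, so every point of $e$ has a single preimage in~$Z_i$. The map $Z_i\cap\varphi^{-1}(e)\to e$ is a proper continuous bijection, which proves~(c).

Finally, $Z$ retracts onto $\varphi^{-1}(\Gamma)$, which is obtained from $\Gamma$ by replacing each edge $e$ with $\ell(\nu_e)$ parallel edges. This gives the value of $g_t(Z)$.
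\end{proof}

\subsection{Adding components to the ramification locus}

\begin{lemma}\label{lem:surgery}
Let $f:W\to V$ be a generically \'etale finite morphism of finite curves of degree $d\ge2$, where $V$ is connected and not reduced to a point. Let $W_1,\dots,W_c$ be the connected components of $W$ and let $n\ge c-1$. One can modify $f$ above a small closed disc, disjoint from $f(\cR_f)$, $\partial(V)$ and any given finite set, to get a generically \'etale finite morphism $f':W'\to V$ of degree~$d$ such that:
\begin{itemize}
\item[(a)] $W'$ is a connected finite curve and $g_t(W')=\sum_ig_t(W_i)+n-c+1$;
\item[(b)] $\cR_{f'}$ is the disjoint union of $\cR_f$ and $n$ new compact connected components, which lie above the disc;
\item[(c)] if $V$ is projective, then $\gamma(W')=\sum_i\gamma(W_i)+n-c+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a rigid point above which $f$ is \'etale, there is a closed disc whose preimage consists of $d$ isomorphic copies of it. Inside it, choose $n$ open discs with disjoint closures, each isomorphic to $\{|t|<1\}$.

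Let $b\in k$ with $0<|b|<1$. The map $t=z+b^2/z$ is separable of degree~$2$ in every characteristic. The preimage of $\{|t|<1\}$ is the annulus $A=\{|b|^2<|z|<1\}$. Above $\{|b|<|t|<1\}$, it splits into two isomorphic copies, given by $|z|>|b|$ and $|z|<|b|$. The ramification locus of this map is compact, nonempty and connected by \cite[Theorem~A]{Fab}, and it lies above $\{|t|\le|b|\}$.

Above each of the $n$ discs, we replace two of the $d$ sheets by~$A$, gluing along $\{|b|<|t|<1\}$. Each such operation adds one component to the ramification locus. It adds one edge to a sufficiently large skeleton, and creates no point of positive genus. We use the first $c-1$ operations to join the components~$W_i$. Each of the others raises the topological genus by~$1$. This gives (a) and (b), and (c) follows from~\eqref{eq:genus}.
\end{proof}

\section{Number of components of the ramification locus}\label{sec:main}

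\subsection{Main results}

We state the results for connected curves. The general case follows by summing over the components of the source.

\begin{theorem}\label{thm:main}
Let $f:W\to V$ be a finite morphism of degree $d\ge2$ of connected quasi-smooth $k$-analytic curves. Assume that $g:=g_t(W)$ is finite and set $h:=g_t(V)$. Let $v$ be a point of~$V$ or, if the curves are finite, an open end of~$V$. Let $\lambda$ be the profile at~$v$. Then we have $h\le g$,
\[r_f\le M(\|\lambda\|,g,h)\le M(d,g,h)\quad\text{and}\quad r_{f,v}\le M'(\lambda,g,h).\]
\end{theorem}

\begin{proof}
If $v$ is an open end, choose compatible skeleta and let $e$ be the edge that goes to~$v$. By~(A), replacing $v$ with a point of $e$ changes neither $\lambda$ nor~$r_{f,v}$. So we may assume that $v$ is a point.

Suppose that $V$ is compact. If $v$ has type 1 or~4, it lies in a disc of the complement of a pair of compatible skeleta, and closed discs form a basis of neighborhoods of~$v$. By~(D), the preimage of a small enough one is a disjoint union of closed discs, each containing a single preimage $w$ of~$v$. The multiplicity is then constant along the segment from $w$ to the boundary point of its disc. So we may replace $v$ by the boundary point of the small disc, and assume that $v$ has type 2 or~3. Choose compatible skeleta having $v$ as a vertex. The result now follows from Lemma~\ref{lem:retraction} and Proposition~\ref{prop:graphs}.

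In general, every compact subset of $V$ lies in a connected compact analytic domain~$V_0$. Put $W_0:=f^{-1}(V_0)$. Let $K\subset W$ be a connected compact subset containing $f^{-1}(v)$ and $g$ independent loops, and take $V_0\supset f(K)$. Each component of $W_0$ surjects onto~$V_0$, hence meets~$K$. So $W_0$ is connected and $g_t(W_0)=g$. The compact case gives $g_t(V_0)\le g$ for all such~$V_0$. It follows that $h\le g$ and that $g_t(V_0)=h$ for $V_0$ large.

Any finite family of components of $\cR_f$ meets $W_0$ for $V_0$ large. It gives rise to at least as many components of $\cR_f\cap W_0$, and these avoid $f^{-1}(v)$ if the original ones do. We conclude by the compact case.
\end{proof}

Here is the theorem in terms of the invariants used in~\cite{BP}.

\begin{corollary}\label{cor:boundary}
Assume moreover that the curves are finite and not projective. Set $s:=\#\partial(V)+e^0(V)$. Let $\Delta$ be the number of boundary points and open ends of~$W$, those of multiplicity at least~$2$ being counted twice. Then we have
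\[r_f\le M(\lfloor\Delta/s\rfloor,g,h).\]
For each open end $v$ of~$V$, with profile~$\lambda$, we have $r'_f\le M'(\lambda,g,h)$. In particular, if $e^0(V)\ge1$, then
\[r'_f\le g-1+\lfloor e^0(W)/e^0(V)\rfloor.\]
\end{corollary}

\begin{proof}
Since $\partial(W)=f^{-1}(\partial(V))$, the integer $\Delta$ is the sum of the $\|\lambda\|$ over the $s$ boundary points and open ends of~$V$. Likewise $e^0(W)$ is the sum of the $\ell(\lambda)$ over the open ends. Apply Theorem~\ref{thm:main} where these quantities are smallest, and use $r'_f\le r_{f,v}$ and~\eqref{eq:compare}.
\end{proof}

\begin{remark}
By \eqref{eq:compare}, Corollary~\ref{cor:boundary} implies both inequalities of \cite[Theorem~3.8]{BP}. It is strictly stronger than \eqref{eq:BP} whenever $s\ge2$ or $h\ge1$. In the same way, Theorem~\ref{thm:main} contains \cite[Theorem~3.12]{BP} and strictly improves it whenever $h\ge1$.
\end{remark}

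\begin{corollary}\label{cor:total}
In the setting of Theorem~\ref{thm:main}, if some point of $V$ has a single preimage, then $r_f\le g-h+1$.
\end{corollary}

\begin{proof}
The profile $(d)$ satisfies $\|(d)\|=2$, and $M(2,g,h)=g-h+1$.
\end{proof}

For projective curves, the bound $g+1$ was obtained in \cite[Corollary~3.14]{BP}, extending \cite[Theorem~C]{Fab}.

\subsection{Optimality}

Let us call \emph{tip} of a finite curve a rigid point, an open end, or a boundary point that has a neighborhood isomorphic to a half-open annulus $\{\alpha<|t|\le\beta\}$.

\begin{theorem}\label{thm:optimal}
Let $V$ be a connected finite curve with $g_t(V)=h$, and let $v_1,\dots,v_s$ be distinct tips of~$V$, with $s\ge1$. Let $g\ge h$ and $d\ge2$, and let $\lambda_1,\dots,\lambda_s$ be partitions of~$d$. If $h\le1$, assume that they all refine~$\lambda_1$.

Then there exist a connected finite curve $W$ with $g_t(W)=g$ and a generically \'etale finite morphism $f:W\to V$ of degree~$d$, with profile $\lambda_j$ at each~$v_j$, such that
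\[r_f=M(\|\lambda_1\|,g,h)\quad\text{and}\quad r_{f,v_1}=M'(\lambda_1,g,h).\]
If the $v_j$ are the open ends of $V$ and all the $\lambda_j$ refine~$\lambda_1$, then also $r'_f=r_{f,v_1}$.
\end{theorem}

\begin{proof}
We first construct the basic pieces. Let $a\ge1$ and choose arbitrary partitions of $a$ at the~$v_j$. We claim that there is a generically \'etale finite morphism $Z_0\to V$ of degree $a$ with these profiles, such that $Z_0$ is a connected finite curve, $g_t(Z_0)=h$, and the ramification locus is nonempty and connected if $a\ge2$. We call it a \emph{block}.

Each tip has a small neighborhood which is an open disc, or becomes one after gluing a rigid point or a disc at~$v_j$. After these gluings, \cite[Theorem~2.8]{BP} embeds $V$ in a projective curve $\overline V$ with $g_t(\overline V)=h$. We obtain open discs $D_j\subset\overline V$ with disjoint closures, whose boundary points have type~2 and lie in~$V$. We also obtain segments $I_j\subset D_j$, from a rigid point to the boundary, such that $v_j$ is a point of~$I_j$ or an end of $I_j\cap V$. Choose a triangulation of $\overline V$ that contains the boundary points of the $D_j$ and does not meet the~$D_j$.

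Apply Proposition~\ref{prop:construction} with $\nu_e=(a)$ for every edge, and let $Z_0\subset Z$ be the preimage of~$V$. It is a finite curve, as one sees from compatible skeleta of $Z\to\overline V$. Some point of $V$ has a single preimage, so $Z_0$ is connected. We have $h\le g_t(Z_0)\le g_t(Z)=h$, and Corollary~\ref{cor:total} shows that the ramification locus is connected. This proves the claim.

\smallbreak

Now distribute the parts of $\lambda_1$ into $c$ nonempty groups, with $ch\le g$, and with $c=1$ if $h\ge2$. By assumption, the parts of each $\lambda_j$ can be distributed into groups with the same sums, refining those of~$\lambda_1$ if $h\le1$. For each group take a block with the corresponding profiles. Apply Lemma~\ref{lem:surgery} to the disjoint union of these blocks, away from the tips~$v_j$, with $n=g-ch+c-1$. We get a morphism $f:W\to V$ with the required profiles and with $g_t(W)=g$. Let $c_1$ be the number of groups of sum at least~$2$, and $c_2$ the number of those among them that contain only parts equal to~$1$. Then
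\[r_f=n+c_1,\qquad r_{f,v_1}=n+c_2.\]
It remains to choose the groups. We write $\ell,u,\rho,\eps$ for the invariants of~$\lambda_1$.

If $h=0$, put each part in its own group. Then $n=g-1+\ell$, $c_1=\rho$ and $c_2=0$.

If $h\ge2$, there is one group. Then $n=g-h$, $c_1=1$ and $c_2=1-\eps$.

If $h=1$, then $n=g-1$. Set $c:=\min(g,\rho+\lfloor u/2\rfloor)$ and $c':=\min(g-\eps,\lfloor u/2\rfloor)$. If $\rho=0$, then $c=c'$ and we form $c$ groups of at least two parts each. If $\rho\ge1$, then $1\le c-c'\le\rho$. We form $c'$ groups $(1,1)$ and distribute the remaining parts into $c-c'$ groups, each containing a part at least~$2$. In both cases $c_1=c$ and $c_2=c'$.

These are the announced values. Under the last hypothesis of the statement, a block that is unramified above~$v_1$ is unramified above every open end, so its ramification locus is compact. Hence $r'_f=r_{f,v_1}$.
\end{proof}

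\begin{remark}
For $2\le q\le d$, the partition $\pi_q:=(d-q+2,1,\dots,1)$ of $d$ satisfies $\|\pi_q\|=q$, and $\pi_{q+1}$ refines~$\pi_q$ for $q<d$. The choice $\lambda_1=\pi_d$ attains $M(d,g,h)$. Suppose that $V$ is not projective and that its boundary points are tips. Using $\pi_q$ and $\pi_{q+1}$ with $q=\lfloor\Delta/s\rfloor$, we see that the first bound of Corollary~\ref{cor:boundary} is attained for every $g\ge h$ and every $\Delta$ in the possible range $2s\le\Delta\le ds$.
\end{remark}

\begin{remark}\label{rem:packing}
The refinement hypothesis cannot be dropped. Let $h=0$, let $v_1,\dots,v_s$ be the open ends of~$V$, and suppose that $r'_f=g-1+\ell(\lambda_1)$. Truncate the skeleta near the ends and orient them towards~$v_1$, as in the proof of Proposition~\ref{prop:graphs}. The relatively compact components use up the total weight, so the others have weight~$0$. From each ramified end above $v_j$ there is thus a unique oriented path, and it leads to an end above~$v_1$. By harmonicity, the multiplicity of the latter is at least the sum of the parts of $\lambda_j$ that are sent to it. The parts equal to~$1$ fill the remaining room, so $\lambda_j$ refines~$\lambda_1$.

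Thus $r'_f=g-1+\ell(\lambda_1)$ can be achieved with given profiles if and only if they all refine~$\lambda_1$. Deciding this is a bin packing problem.
\end{remark}

For projective curves we can say exactly which values occur.

\begin{theorem}\label{thm:values}
Let $V$ be a connected smooth projective curve with $g_t(V)=h$, and let $g\ge h$ and $d\ge2$. As $f:W\to V$ runs through the generically \'etale finite morphisms of degree $d$ with $W$ connected and $g_t(W)=g$, the positive values of $r_f$ are the integers $r$ such that
\[
\begin{cases}
1\le r\le M(d,g,h)&\text{if } d\ge3,\\
\max(1,g+1-2h)\le r\le g+1-h&\text{if } d=2.
\end{cases}
\]
The value $0$ occurs if and only if $g-1=d(h-1)$.
\end{theorem}

\begin{proof}
If $r_f=0$, then $f$ is a topological covering and $g-1=d(h-1)$. Conversely, this equality forces $h\ge1$, and then $V$ has a connected topological covering of degree~$d$.

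The upper bounds come from Theorem~\ref{thm:main}. If $d=2$, counting vertices and edges in compatible skeleta gives $1-g=2(1-h)-\chi(\cR)$, where $\cR$ is the ramified subgraph. Since $\chi(\cR)\le r_f$, we get $r_f\ge g+1-2h$.

Let $r$ be in the stated range. If $r\ge g-h+1$, then $r=M(q,g,h)$ for some $q$ with $2\le q\le d$, and we apply Theorem~\ref{thm:optimal} to the partition $\pi_q$ at a rigid point.

Otherwise, set $j:=g-h+1-r$. Choose a skeleton of $V$ as in Proposition~\ref{prop:construction} with at least $j$ edges, and select $j$ of them. If $d=2$, then $j\le h$ and we select them outside a spanning tree. Apply the proposition with $\nu_e=(d-1,1)$ on the selected edges and $\nu_e=(d)$ on the others. We get $g_t(Z)=h+j$. The ramified subgraph of $\varphi^{-1}(\Gamma)$ contains all the vertices and is connected, so $r_\varphi=1$ by Lemma~\ref{lem:retraction}. We conclude by Lemma~\ref{lem:surgery} with $n=r-1$.
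\end{proof}

\subsection{Bounds in terms of the geometric genus}

In this subsection, $f:W\to V$ is a finite morphism of degree $d\ge2$ of connected smooth projective curves. We assume it generically \'etale, since otherwise $\cR_f=W$. By the Riemann--Hurwitz formula, its ramification divisor has degree $2b$, where
\[b:=\gamma(W)-1-d(\gamma(V)-1)\ge0 .\]
For rational functions, Faber shows that each component of $\cR_f$ contains at least two critical points \cite[Theorem~A]{Fab}. This fails in higher genus, but we can locate the exceptions.

\begin{lemma}\label{lem:critical}
Let $\Sigma\subset V$ be a finite set of points of type~2 that contains the points of positive genus and meets every loop. If a component $C$ of $\cR_f$ is disjoint from $f^{-1}(\Sigma)$, then the part of the ramification divisor supported on $C$ has degree at least~$2$.
\end{lemma}

\begin{proof}
Choose compatible skeleta with $\Sigma\subset\cT$, and let $\tau:W\to\Gamma_\cS$ be the retraction. By Lemma~\ref{lem:retraction}, $C_0:=C\cap\Gamma_\cS$ is a connected subgraph. Enlarge it to an open subset of $\Gamma_\cS$ by adding a short initial segment in each direction that leaves~$C_0$. Let $X$ be the preimage of this subset by~$\tau$. Then $X$ is open and connected, $X\cap\cR_f=C$, and $f(X)$ is disjoint from~$\Sigma$. Moreover $X$ is the union of the compact set $\tau^{-1}(C_0)$ and finitely many open annuli~$A_i$, each of which is mapped isomorphically onto its image.

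The component of $V\setminus\Sigma$ containing $f(X)$ has no boundary, no loop and no point of positive genus. Gluing discs at its ends gives a projective curve of genus~$0$ by~\eqref{eq:genus}. We may thus view $f_{|X}$ as a morphism $X\to\PP^1_k$.

The complement of $f(A_i)$ in $\PP^1_k$ consists of two closed discs, one at each end of the annulus. Let $B_i$ be the union of $f(A_i)$ and the closed disc at the end facing away from~$C_0$. Glue each $B_i$ to $X$ along $A_i\simeq f(A_i)$. The result is a connected compact curve $Y$ without boundary, hence projective \cite[Corollaire~6.1.4]{Duc}. The morphism $f_{|X}$ extends to $\psi:Y\to\PP^1_k$, which is an open immersion on each~$B_i$.

This morphism is generically \'etale, and $\deg\psi\ge2$ because $C$ is nonempty. Its ramification divisor is the part of that of $f$ supported on~$C$, and has degree $2\gamma(Y)-2+2\deg\psi\ge2$.
\end{proof}

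\begin{theorem}\label{thm:geometric}
We have
\[r_f\le\gamma(W)-1+d-\gamma(V)\lceil d/2\rceil .\]
If $\gamma(V)=1$, we also have $r_f\le2\gamma(W)-1$.

For every $k$, every $d\ge2$ and all values of $\gamma(W),\gamma(V)\ge0$ such that $b\ge0$, there is a morphism that attains the first bound if $\gamma(V)\ne1$, and the smaller of the two bounds if $\gamma(V)=1$.
\end{theorem}

\begin{proof}
Let $\Sigma$ consist of the points of positive genus and of one point of type~2 on each edge outside a spanning tree of a skeleton of~$V$. By \eqref{eq:genus}, $\#\Sigma\le\gamma(V)$. Each fiber contains at most $\lfloor d/2\rfloor$ ramified points, so Lemma~\ref{lem:critical} gives
\[r_f\le b+\#(\cR_f\cap f^{-1}(\Sigma))\le b+\gamma(V)\lfloor d/2\rfloor .\]
This is the first bound.

Assume that $\gamma(V)=1$. If $g_t(V)=1$, Theorem~\ref{thm:main} gives $r_f\le2g_t(W)-1\le2\gamma(W)-1$. Otherwise $\Sigma$ is a single point of genus~$1$. Its preimages have positive genus, so there are at most $\gamma(W)$ of them and $r_f\le b+\gamma(W)=2\gamma(W)-1$.

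\smallbreak

We turn to the examples. If $\gamma(V)=0$, apply Lemma~\ref{lem:surgery} to $d$ copies of $\PP^1_k$, with $n=\gamma(W)+d-1$.

Let $\gamma(V)\ge1$. Fix an elliptic curve $E$ over~$\tilde k$, ordinary if $\tilde k$ has positive characteristic. It has connected \'etale covers of every degree. Let $V$ be a curve with a semistable model whose special fiber is a chain of $\gamma(V)$ copies of~$E$; such a curve exists by \cite[Section~3]{ABBR}. A finite \'etale cover of the special fiber lifts to a finite \'etale cover of the formal model, which splits above the formal fiber of every closed point. So the ramification locus of the induced cover of $V$ is finite, with one point for each irreducible component of degree at least~$2$ in the cover of the special fiber.

If $\gamma(V)=1$, set $c:=\min(\gamma(W),\lfloor d/2\rfloor)$. Take the disjoint union of $c$ connected \'etale covers of~$E$, with degrees at least~$2$ adding up to~$d$. Lift it and apply Lemma~\ref{lem:surgery} with $n=\gamma(W)-1$. The source has the required genus and $r_f=\gamma(W)-1+c$.

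If $\gamma(V)\ge2$, take above each copy of $E$ the disjoint union of $\lfloor d/2\rfloor$ connected \'etale double covers, and one trivial cover if $d$ is odd. Number the points above each node from $1$ to~$d$ as follows. Above the first copy of~$E$, the double covers carry the pairs $\{1,2\},\{3,4\},\dots$. Above the other copies, they carry the pairs $\{2,3\},\{4,5\},\dots$, the last pair being $\{d,1\}$ if $d$ is even. Gluing points with equal numbers gives a connected \'etale cover of the chain. Its lift has genus $1+d(\gamma(V)-1)$ and exactly $\gamma(V)\lfloor d/2\rfloor$ ramified points. Lemma~\ref{lem:surgery} with $n=b$ gives the required morphism.
\end{proof}

\begin{remark}
Taking $b=0$ and $\gamma(V)\ge2$, we see that the ramification locus of an \'etale cover of degree $d$ has at most $\gamma(V)\lfloor d/2\rfloor$ components, and that this is optimal. Taking $\gamma(W)=\gamma(V)=0$, we recover Faber's bound $d-1$.
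\end{remark}

\begin{thebibliography}{ABBR15}

\bibitem[ABBR15]{ABBR}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff.
\newblock Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta.
\newblock {\em Res. Math. Sci.}, 2, Art.~7, 2015.

\bibitem[BNR89]{BNR}
A.~Beauville, M.~S. Narasimhan and S.~Ramanan.
\newblock Spectral curves and the generalised theta divisor.
\newblock {\em J. Reine Angew. Math.}, 398:169--179, 1989.

\bibitem[Ber90]{Ber}
V.~G. Berkovich.
\newblock {\em Spectral Theory and Analytic Geometry over Non-Archimedean Fields}.
\newblock American Mathematical Society, 1990.

\bibitem[BP17]{BP}
V.~Bojkovi\'c and J.~Poineau.
\newblock On the number of connected components of the ramification locus of a morphism of Berkovich curves.
\newblock arXiv:1709.08449.

\bibitem[BL85]{BL}
S.~Bosch and W.~L\"utkebohmert.
\newblock Stable reduction and uniformization of abelian varieties~I.
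\newblock {\em Math. Ann.}, 270:349--379, 1985.

\bibitem[CTT16]{CTT}
A.~Cohen, M.~Temkin and D.~Trushin.
\newblock Morphisms of Berkovich curves and the different function.
\newblock {\em Adv. Math.}, 303:800--858, 2016.

\bibitem[Duc]{Duc}
A.~Ducros.
\newblock La structure des courbes analytiques.
\newblock Manuscript.

\bibitem[Fab13]{Fab}
X.~Faber.
\newblock Topology and geometry of the Berkovich ramification locus for rational functions,~I.
\newblock {\em Manuscripta Math.}, 142:439--474, 2013.

\bibitem[For98]{For}
R.~Forman.
\newblock Combinatorial vector fields and dynamical systems.
\newblock {\em Math. Z.}, 228:629--681, 1998.

\bibitem[RZ22]{RZ}
F.~R\"ohrle and D.~Zakharov.
\newblock The tropical $n$-gonal construction.
\newblock arXiv:2210.02267.

\bibitem[Wel13]{Wel}
J.~Welliaveetil.
\newblock A Riemann--Hurwitz formula for skeleta in non-Archimedean geometry.
\newblock arXiv:1303.0164.

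\end{thebibliography}

\end{document}
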